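\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Periodicity of $p$-adic orthogonal scaling functions]
{A short proof of the periodicity\\ of $p$-adic orthogonal scaling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Albeverio, Evdokimov and Skopina characterised the test functions that
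generate a $p$-adic multiresolution analysis, and deduced that the orthogonal
ones are $1$-periodic. We derive both theorems from one elementary lemma: the
indicator of a large disc is a finite linear combination of shifts of the
scaling function. In the orthogonal case the coefficients are equal, and
periodicity follows by telescoping. The proofs apply to all compactly supported
scaling functions in $L^2(\bQ_p)$. Local constancy and a non-zero integral,
previously assumed, turn out to be automatic.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line, the multiresolution analysis (MRA) of Mallat and
Meyer~\cite{Ma}, \cite{Me} yields many compactly supported orthogonal wavelet
bases besides that of Haar~\cite{Da}.

The $p$-adic theory is much more rigid. Kozyrev~\cite{Ko} constructed a
Haar-type basis of $L^2(\bQ_p)$, and Shelkovich and Skopina~\cite{SS}
introduced the corresponding notion of MRA. Khrennikov, Shelkovich and
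Skopina~\cite{KSS} found further orthogonal scaling functions, each of them
$1$-periodic. Albeverio, Evdokimov and Skopina then showed that this cannot be
avoided: \emph{if a test function $\phi$ with $\widehat\phi(0)\ne0$ is an
orthogonal scaling function, then $\widehat\phi$ is supported on the unit disc,
that is, $\phi$ is $1$-periodic} \cite[Theorem~4.3]{AES1}. Their proof rests on
a characterisation of all test scaling functions \cite[Theorem~3.9]{AES1}. For
the latter, $\widehat\phi$ is expanded in an infinite product, and the zeros of
the refinement mask are counted level by level. Orthonormality is then
converted into a Vandermonde system for the values of $|\widehat\phi|^2$, which
is solved explicitly. The expanded version~\cite{AES2} retains this proof and
adds that the MRA in question is always the Haar MRA. Related rigidity theorems
were obtained by Evdokimov and Skopina~\cite{ES} for band-limited orthogonal
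wavelet bases, and by King and Skopina~\cite{KS} for dual pairs of MRAs.

Here we give a direct proof that uses no mask, no infinite product and no
determinant. Let $\phi$ be a scaling function supported on a disc $B$ about the
origin, of radius at least $1$. We observe that the distance from the indicator
$\one_B$ to the $j$-th space of the MRA is the same for all $j\ge0$, and is
therefore zero (Lemma~\ref{key}). The periodicity theorem (Theorem~\ref{main})
follows from this in a few lines, independently of the characterisation. The
same lemma also replaces the counting of zeros in the characterisation
(Theorem~\ref{char}). We assume only that $\phi$ is square integrable and
compactly supported. For completeness, the last section records the frame
theorem of~\cite{AES1}.

Some of the ingredients are borrowed. Lemma~\ref{key} is a $p$-adic counterpart
of the classical fact that the integer shifts of a real orthogonal scaling
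function add up to a constant, and testing the density axiom on an indicator
is a familiar device on the line (see \cite{Da}, \cite{Me}). Splitting a space
of shifts along disjoint discs is taken from~\cite{AES1}, and the interpolation
step in the sufficiency part of Theorem~\ref{char} from~\cite{AES1},
\cite{AES2}. What we add is the scale invariance of the distance in
Lemma~\ref{key}, and the use of that lemma together with the invariance of
$\one_B$ under a shift.

Our notation is that of~\cite{VVZ}, where the following standard facts can be
found. We write $B_\gamma(a)=\{x\in\bQ_p:|x-a|_p\le p^\gamma\}$. The Haar
measure $dx$ gives the disc $B_0(0)$ measure $1$, and $d(cx)=|c|_p\,dx$. The
space $\cD$ of \emph{test functions}, that is, of locally constant functions
with compact support, is spanned by the indicators of discs and is dense in
$L^2(\bQ_p)$. The additive character $\chi_p(x)=e^{2\pi i\{x\}_p}$ equals $1$
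exactly on $B_0(0)$. The Fourier transform
$$
\widehat f(\xi)=\int_{\bQ_p}\chi_p(\xi x)f(x)\,dx
$$
extends to a unitary operator on $L^2(\bQ_p)$, and it takes $f(\cdot-b)$ to
$\chi_p(b\xi)\widehat f(\xi)$ and $\one_{B_N(0)}$ to $p^N\one_{B_{-N}(0)}$. If
$\supp f\subset B_N(0)$, then $\widehat f$ is constant on every disc of radius
$p^{-N}$, and the same holds with $f$ and $\widehat f$ interchanged. Functions
that agree almost everywhere are identified.

\section{Multiresolution analysis}
\label{s2}

Let $I_p$ be the set of rational numbers in $[0,1)$ whose denominators are
powers of $p$. It contains exactly one point of each disc of radius $1$. For
$\phi\in L^2(\bQ_p)$ put
\begin{equation}
\label{Vj}
V_j=\overline{\spn\{\phi(p^{-j}\cdot-a):a\in I_p\}},\qquad j\in\bZ.
\end{equation}

\begin{definition}
\label{def}
The function $\phi$ \emph{generates an MRA}, or is a \emph{scaling function},
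if

(a) $V_j\subset V_{j+1}$ for every $j\in\bZ$;

(b) the union of the spaces $V_j$ is dense in $L^2(\bQ_p)$;

(c) their intersection is $\{0\}$.

\noindent
A scaling function is \emph{orthogonal} if the system
$\{\phi(\cdot-a):a\in I_p\}$ is orthonormal.
\end{definition}

This is the definition of~\cite{AES1}, whose two remaining axioms amount
to~\eqref{Vj}. The \emph{Haar MRA} is the one generated by $\one_{B_0(0)}$.

From now on $\phi\in L^2(\bQ_p)$ is compactly supported. Fix an integer
$N\ge0$ with $\supp\phi\subset B_N(0)$, and set
$$
B=B_N(0),\qquad n=p^N,\qquad Tf=f\Big(\cdot-\frac1n\Big),\qquad
U=\spn\{\phi,T\phi,\dots,T^{n-1}\phi\}.
$$
Since $B$ is an additive group containing $1/n$, all elements of $U$ are
supported on $B$, and
\begin{equation}
\label{inv}
T\one_B=\one_B.
\end{equation}

The discs $t+B$ with $t\in p^{-N}I_p$ partition $\bQ_p$. Separating the integer
part of $na$, we see that $I_p$ consists precisely of the numbers $a=t+k/n$
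with $t\in p^{-N}I_p$ and $k=0,\dots,n-1$. Hence
\begin{equation}
\label{split}
V_0=\bigoplus_{t\in p^{-N}I_p}U_t,\qquad U_t=\{u(\cdot-t):u\in U\}.
\end{equation}
The sum is orthogonal because the elements of $U_t$ are supported on $t+B$.

\begin{lemma}
\label{key}
If $\phi$ is a scaling function, then $\one_B\in U$.
\end{lemma}

\begin{proof}
Let $d=\dist(\one_B,U)$ and $j\ge0$. The disc $B_{N+j}(0)$ is the union of
$p^j$ of the discs $t+B$. By~\eqref{split}, the best approximation from $V_0$
is found on each disc separately, so that
$$
\dist\big(\one_{B_{N+j}(0)},V_0\big)^2=p^jd^2.
$$
The map $f\mapsto f(p^{-j}\cdot)$ takes $V_0$ onto $V_j$, takes
$\one_{B_{N+j}(0)}$ to $\one_B$, and multiplies squared norms by $p^{-j}$.
Thus $\dist(\one_B,V_j)=d$ for all $j\ge0$. By (a) and (b) this distance tends
to $0$ as $j\to+\infty$. So $d=0$, and $\one_B\in U$ because $U$ is
finite-dimensional.
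\end{proof}

\section{Refinable functions}
\label{s3}

This section is not needed for Section~\ref{s4}. The function $\phi$ is called
\emph{refinable} if it satisfies an equation
$$
\phi=\sum_{a\in I_p}\alpha_a\phi(p^{-1}\cdot-a),\qquad \alpha_a\in\bC,
$$
in $L^2(\bQ_p)$. For compactly supported $\phi$ this just means that
$\phi\in V_1$. Indeed, if $\phi\in V_1$, then $\phi(p\,\cdot)\in V_0$ has only
finitely many non-zero components in~\eqref{split}, which gives such an
equation with a finite sum.

Put $z(\xi)=\chi_p(\xi/n)$. The level sets of $z$ are exactly the discs of
radius $p^{-N}$, and for every polynomial $Q$
\begin{equation}
\label{symbol}
\widehat{Q(T)\phi}\,(\xi)=Q(z(\xi))\,\widehat\phi(\xi).
\end{equation}

\begin{theorem}
\label{char}
A function $\phi\in L^2(\bQ_p)$ supported on $B_N(0)$, $N\ge0$, generates an
MRA if and only if

{\rm(1)} $\phi$ is refinable;

{\rm(2)} $\widehat\phi$ is non-zero on at most $p^N$ discs of radius $p^{-N}$;

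{\rm(3)} $\widehat\phi(0)\ne0$.

\noindent
In this case $\phi$ is a test function.
\end{theorem}

\begin{proof}
Let $\phi$ generate an MRA. Then (1) follows from (a). By Lemma~\ref{key},
$\one_B=Q(T)\phi$ for a non-zero polynomial $Q$ of degree less than $n$.
Integration gives $n=Q(1)\widehat\phi(0)$, whence (3). By~\eqref{inv} we have
$(T-1)Q(T)\phi=0$. So, by~\eqref{symbol}, $z(\xi)$ is a root of $(z-1)Q(z)$
whenever $\widehat\phi(\xi)\ne0$. There are at most $n$ roots, which
proves (2). In particular $\widehat\phi$ has compact support, and so
$\phi\in\cD$.

Conversely, assume (1)--(3). Let $f\in L^2(\bQ_p)$ satisfy $\supp f\subset B$
and $\supp\widehat f\subset\supp\widehat\phi$. On $\supp\widehat\phi$ the
quotient $\widehat f/\widehat\phi$ depends only on $z(\xi)$, which by (2) takes
at most $n$ values there. Lagrange interpolation gives a polynomial $Q$ of
degree less than $n$ with $\widehat f=Q(z)\widehat\phi$. Hence
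$f=Q(T)\phi\in U$.

This applies to $f=\phi(\cdot-b)$ for every $b\in B$ and, by (3), to
$f=\one_B$. In view of~\eqref{split}, $V_0$ therefore contains all shifts of
$\phi$ and of $\one_B$ by elements of $\bQ_p$. It follows that $V_0$, and with
it each $V_j$, is invariant under all shifts. As $\phi\in V_1$ by (1), we get
$V_0\subset V_1$, and dilation gives (a). Next, $V_j$ contains the indicators
of all discs of radius $p^{N-j}$. So the increasing union of the $V_j$ contains
$\cD$, which gives (b). Finally, by (2), $\supp\widehat\phi\subset B_M(0)$ for
some $M$. Then $\widehat f$ vanishes outside $B_{M+j}(0)$ for every $f\in V_j$,
and letting $j\to-\infty$ we obtain (c).
\end{proof}

\begin{remark}
If $\supp\widehat\phi\subset B_M(0)$ with $M\ge-N$, then the points $l/p^M$,
$0\le l<p^{M+N}$, represent the discs of radius $p^{-N}$ in $B_M(0)$.
Condition (2) then says that $\widehat\phi$ vanishes at no fewer than
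$p^{M+N}-p^N$ of these points. Thus Theorem~\ref{char} contains
\cite[Theorem~3.9]{AES1}, where $\phi\in\cD$ and (3) are hypotheses.
\end{remark}

\section{Orthogonal scaling functions}
\label{s4}

We now prove the main theorem. It contains \cite[Theorem~4.3]{AES1}, and the
only earlier statement used in its proof is Lemma~\ref{key}.

\begin{theorem}
\label{main}
Every compactly supported orthogonal scaling function $\phi\in L^2(\bQ_p)$ is
$1$-periodic, and $\supp\widehat\phi\subset B_0(0)$.
\end{theorem}

\begin{proof}
The functions $\phi,T\phi,\dots,T^{n-1}\phi$ form an orthonormal basis of $U$,
and $\one_B\in U$ by Lemma~\ref{key}. Since these functions are supported on
$B$, the coefficients $\langle\one_B,T^k\phi\rangle$ all have the same value
$c=\int_{\bQ_p}\overline{\phi(x)}\,dx$. Hence
$$
\one_B=c\,(\phi+T\phi+\dots+T^{n-1}\phi),
$$
and in particular $c\ne0$. Apply $T-1$ to both sides. The left side vanishes
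by~\eqref{inv}, and the right side telescopes:
$$
0=c\,(T^n\phi-\phi).
$$
As $T^n$ is the shift by $1$, this says that $\phi(\cdot-1)=\phi$.
Consequently $(\chi_p(\xi)-1)\widehat\phi(\xi)=0$, so $\widehat\phi$ vanishes
outside $B_0(0)$.
\end{proof}

For test functions the next statement is \cite[Theorem~4.5]{AES2}.

\begin{corollary}
\label{haar}
Every compactly supported orthogonal scaling function generates the Haar MRA.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $U$ lies in the space of functions that are supported on
$B$ and constant on discs of radius $1$. Both spaces have dimension $n$, so
they coincide. Thus $U$ is the same for $\phi$ as for $\one_{B_0(0)}$, and
by~\eqref{split} so are the spaces $V_j$.
\end{proof}

\begin{remark}
Orthonormality may be replaced by the existence of a compactly supported
$\widetilde\phi\in L^2(\bQ_p)$ with
$\langle\phi(\cdot-a),\widetilde\phi(\cdot-b)\rangle=\delta_{ab}$ for
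$a,b\in I_p$; compare~\cite{KS}. Choose $B$ to contain both supports. Then
$\dim U=n$, and the coefficients of $\one_B$ are the equal numbers
$\langle\one_B,T^k\widetilde\phi\rangle$. The two proofs above need no other
change.
\end{remark}

\section{Wavelet frames}
\label{s5}

The decomposition~\eqref{split} also gives a brief account of the frame theorem
\cite[Theorem~5.2]{AES1}, in the form it has in~\cite{AES2}. Here the idea of
the proof is the original one. Recall that a system $\{f_i\}$ in a Hilbert
space $H$ is a \emph{frame} if there are $C_1,C_2>0$ such that
$C_1\|f\|^2\le\sum_i|\langle f,f_i\rangle|^2\le C_2\|f\|^2$ for all $f\in H$.

\begin{theorem}
Let $\{V_j\}_{j\in\bZ}$ be an MRA, and let $W_j=V_{j+1}\ominus V_j$. Suppose
that $W_0$ is the closed span of the $I_p$-shifts of compactly supported
functions $\psi^{(1)},\dots,\psi^{(r)}$. Then the functions
$p^{j/2}\psi^{(\nu)}(p^{-j}\cdot-a)$, where $j\in\bZ$, $a\in I_p$ and
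$1\le\nu\le r$, form a frame in $L^2(\bQ_p)$.
\end{theorem}

\begin{proof}
Choose $N\ge0$ so that $B$ contains the supports of all $\psi^{(\nu)}$. The
system $\Psi=\{T^k\psi^{(\nu)}:0\le k<n,\ 1\le\nu\le r\}$ is finite, and so is
a frame in its span $U'$. The argument for~\eqref{split} shows that
$W_0=\bigoplus_tU'_t$, and (a)--(c) give $L^2(\bQ_p)=\bigoplus_jW_j$. So
$L^2(\bQ_p)$ is the orthogonal sum of the images of $U'$ under the unitary maps
$f\mapsto p^{j/2}f(p^{-j}\cdot-t)$, where $j\in\bZ$ and $t\in p^{-N}I_p$. The
given system is the union of the images of $\Psi$ under these maps. Each of
them is a frame in its own summand, with the same constants, and it remains to
add the inequalities.
\end{proof}

\end{document}
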